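\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\Lip}{\operatorname{Lip}}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Large deviations and inviscid limit for Burgers turbulence}
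\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the large deviation principle, as time goes to infinity, for the
potential Burgers equation on a torus of any dimension, driven by a
spatially smooth white noise which may act on only finitely many modes.
The initial data are arbitrary, and the viscosity may be zero or may tend
to zero at any speed as time grows. In dimension one, we obtain the large
deviations of the anomalous energy dissipation. The rate function converges
in the inviscid limit and grows like the power $4/3$. Kolmogorov's $4/5$
law is shown to hold outside an event of superexponentially small
probability. These results come from a general theorem on random dynamical
systems which do not expand distances but need not contract them.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

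This paper deals with large fluctuations of time averages in a model of
turbulence at infinite Reynolds number. When a randomly forced PDE contains
viscosity or linear friction, such fluctuations are often described by a
large deviation principle (LDP) of Donsker--Varadhan type. The known proofs
depend on the linear dissipation. They give no information on the inviscid
limit, in which energy is still lost at a finite rate. We establish the LDP
in that regime for the Burgers equation, and show that the limits of large
time and small viscosity can be taken in either order or simultaneously.

We first state the result in dimension one. On $\T=\R/2\pi\Z$, consider
\begin{equation}\label{0.1}
\p_tu+u\,\p_xu=\nu\,\p_x^2u+\p_t\eta,\qquad 0\le\nu\le1,
\end{equation}
with an integrable initial function of zero mean. For $\nu=0$ we take the
entropy solution. The force is given by $\eta=\p_x\xi$, where
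\begin{equation}\label{0.2}
\xi(t,x)=\sum_{k\in\KK}b_k\bigl(\beta_k(t)\cos(k\cdot x)
+\beta_k'(t)\sin(k\cdot x)\bigr),
\qquad \sum_{k\in\KK}b_k|k|^4<\infty .
\end{equation}
Here $\KK$ is a set of positive integers, $b_k>0$, and $\beta_k,\beta_k'$
are independent standard Brownian motions. The mean rate of energy injection
is $\bar\e=\frac12\sum b_k^2k^2$. Let $D[s,t]$ be the energy dissipated
between the times $s$ and $t$. It equals $\nu\int_s^t\|\p_xu\|^2$ for
$\nu>0$. For $\nu=0$ it is the limit of this quantity, that is, the energy
lost in the shocks (see Section~\ref{s2.2}). We study the averages
$$
\e_T=\frac1T\,D[1,T+1],\qquad
\e_T(l)=-\frac1{12\,lT}\int_1^{T+1}\!\!\int_\T
\bigl(u(t,x+l)-u(t,x)\bigr)^3\dd x\dd t .
$$
The first is the mean dissipation rate. The second is the value that the
$4/5$ law assigns to it on the basis of velocity increments at scale $l$.

\begin{mtheorem}
Suppose that the greatest common divisor of $\KK$ is $1$; for instance,
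$\KK=\{1\}$. Then there are convex functions $J_\nu:\R\to[0,+\infty]$,
$0\le\nu\le1$, with compact level sets and the following property. For any
sequences $T_k\to\infty$ and $\nu_k\to\nu$, any sequence of initial data,
and any Borel set $\Gamma\subset\R$, the solutions with viscosity $\nu_k$
satisfy
\begin{equation}\label{0.3}
-\inf_{\mathring\Gamma}J_\nu
\le\liminf_{k\to\infty}\frac{\log\IP\{\e_{T_k}\in\Gamma\}}{T_k}
\le\limsup_{k\to\infty}\frac{\log\IP\{\e_{T_k}\in\Gamma\}}{T_k}
\le-\inf_{\overline\Gamma}J_\nu .
\end{equation}
Moreover, the following assertions hold.
\begin{itemize}
\item[\bf(a)] $J_\nu$ is infinite on $(-\infty,0)$, finite on $(0,\infty)$,
and vanishes only at $\bar\e$. As $\nu\to0$, it converges to $J_0$ locally
uniformly on $(0,\infty)$.
\item[\bf(b)] There is $C>1$, not depending on $\nu$, such that
$$
C^{-1}y^{4/3}\le J_\nu(y)\le Cy^{4/3}\quad\text{for }y\ge2\bar\e .
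$$
\item[\bf(c)] If $l_k\to0^+$ and $\nu_k/l_k\to0$, then for any $\delta>0$
$$
T_k^{-1}\log\IP\bigl\{|\e_{T_k}(l_k)-\e_{T_k}|>\delta\bigr\}\to-\infty .
$$
In particular, \eqref{0.3} holds for $\e_{T_k}(l_k)$ with the rate
function $J_0$.
\end{itemize}
\end{mtheorem}

Thus the dissipative anomaly fails over a long time window only with
exponentially small probability, at a rate that does not degenerate with
the viscosity. The $4/5$ law remains true even on these rare events. For
potential flows in any dimension, Theorem~\ref{t2.2} gives the LDP in the
same uniform form for the occupation measures of trajectories (level~3) and
for observables of quadratic growth.

The ergodic theory of \eqref{0.1} goes back to Sinai~\cite{Sin91} for
$\nu>0$ and to E, Khanin, Mazel and Sinai~\cite{EKMS00} for $\nu=0$. Higher
dimensions and the inviscid limit of stationary measures are treated in
\cite{IK03,DS05,GIKP05}. Estimates uniform in the viscosity and the $4/5$
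law for mean values can be found in \cite{Bor16,BK21,GK23}. Large
deviations of time averages, in the sense of \cite{DV75}, were obtained for
the viscous Burgers equation with a spatially rough force in
\cite{Gou07,JNPS15b}. For smooth forces, the LDP is known for a number of
parabolic equations \cite{JNPS15a,JNPS18,Ner19,NPX23,WHZ26}, and there are
results for linearly damped wave and Schr\"odinger equations
\cite{MN18,CX25}. These works combine Kifer's criterion~\cite{Kif90} with
the asymptotics of a Feynman--Kac semigroup, and rely on an exponential
contraction of high frequencies by the linear part of the equation. The
papers \cite{Mar10,DWZZ20} on conservation laws concern a different limit,
namely small noise on a fixed time interval. To our knowledge, no
large-time LDP was available for \eqref{0.1} with $\nu=0$, or uniformly in
$\nu$.

At $\nu=0$ there is no linear contraction, and unforced solutions decay
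only like $1/t$. We use instead the fact that the uniform distance between
two velocity potentials never increases. A long piece of trajectory can
therefore be reproduced from an approximate starting point with an error
that does not depend on its length. The cost of reaching that point is also
independent of the length, so pieces can be glued at a negligible price.
This gives the lower bound and the convexity of the rate function. The
joint limit needs a second argument, because solutions with two close
viscosities need not stay close for long. We compare them only on blocks of
fixed length: gluing such blocks gives semicontinuity in $\nu$ in one
direction, and submultiplicativity of exponential moments gives it in the
other.

Several ingredients are borrowed. Constructing a convex rate function by
gluing is the method of Ruelle and Lanford; see \cite{Lan73,BZ79} and
\cite[Chapter~6]{DZ98}. Large deviations for products of random monotone
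non-expanding maps of $\R^n$ were studied by Toomey~\cite{Too02}. The
combination of the comparison principle with long periods of weak forcing
appears in \cite{DS05}. The passage from arbitrary initial points to a
compact set, by means of a hitting time with a very light tail, follows
\cite[Sections~5.1 and~5.3]{JNPS18}. The controllability argument is that
of Agrachev and Sarychev~\cite{AS05}, in the form given to it
in~\cite{DN25}. Our method does not yield uniqueness of equilibrium states
or smoothness of $J_\nu$, and we do not determine whether $J_0(0)$ is finite.

\medskip
Section~\ref{s1} contains the abstract theorem and a plan of its proof. In
Section~\ref{s2} we apply it to the Burgers equation and deduce the Main
Theorem. The abstract theorem is proved in Section~\ref{s3}. A priori
estimates and controllability are established in the appendix.

\subsection*{Notation}
For a Polish space $Y$, we write $C_b(Y)$ for the bounded continuous
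functions and $\PP(Y)$ for the probability measures with the weak topology.
We set $\langle V,\mu\rangle=\int V\dd\mu$. Lebesgue measure on $\T^d$ is
normalised to have mass one, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the
norm and scalar product of $L^2$. In statements on the Burgers equation,
$C$ and $c$ denote positive numbers that may depend on $d$ and on the law of
the noise, but not on the viscosity or the initial data.

\section{Main results}\label{s1}

\subsection{Description of the model}
Let $(X,d_X)$ and $(\Omega,d_\Omega)$ be Polish spaces, let $\NN$ be a
compact metric space of parameters, and let
$S:\NN\times X\times\Omega\to X$ be continuous. Given a sequence
$\bom=(\omega_0,\omega_1,\dots)$ of i.i.d.\ random variables in $\Omega$,
we set
\begin{equation}\label{1.1}
\phi_{j+1}=S(\nu,\phi_j,\omega_j),\qquad\phi_0=\phi\in X .
\end{equation}
We impose three conditions.

\medskip\noindent
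{\bf(A) Non-expansion.} {\sl For all $\nu,\omega,\phi,\phi'$, we have
$$
d_X\bigl(S(\nu,\phi,\omega),S(\nu,\phi',\omega)\bigr)\le d_X(\phi,\phi').
$$}

\noindent
{\bf(B) Compactness.} {\sl If $B\subset\Omega$ is compact, then
$S(\NN\times X\times B)$ is relatively compact in $X$.}

\medskip\noindent
{\bf(C) Irreducibility.} {\sl For any compact set $\CC\subset X$ and any
$\delta>0$, there are $\ell\ge1$ and $p>0$ such that
$$
\IP\{d_X(\phi_\ell,\hat\phi)<\delta\}\ge p\quad
\text{for all $\nu\in\NN$, $\phi\in X$, $\hat\phi\in\CC$}.
$$}

\subsection{Large deviations}
We use the following form of uniformity.

\begin{definition}
Let $Y_T^{\nu,\phi}$ be random elements of a Polish space, indexed by
$\nu\in\NN$, $\phi\in X$, and an integer or real time $T\ge1$. They satisfy
the {\it stable LDP\/} with rate functions $\{I_\nu\}$ if each $I_\nu$ has
compact level sets and, for any $T_k\to\infty$, $\nu_k\to\nu$ and
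$\phi^k\in X$, the variables $Y_{T_k}^{\nu_k,\phi^k}$ satisfy the
inequalities \eqref{0.3} with the rate function $I_\nu$.
\end{definition}

Let $Z=X\times\Omega^{\Z_+}$ and
$z_j=(\phi_j,\omega_j,\omega_{j+1},\dots)\in Z$. The point $z_j$ determines
the whole trajectory after time $j$. Define the occupation measures
$$
L_n=L_n(\nu,\phi,\bom)=\frac1n\sum_{j=1}^n\delta_{z_j}.
$$

\begin{theorem}\label{t1.2}
Under Conditions {\rm(A)--(C)}, the measures $L_n$ satisfy the stable LDP in
$\PP(Z)$ with convex rate functions $\II_\nu$. For any $V\in C_b(Z)$, the
limit
\begin{equation}\label{1.2}
Q_\nu(V)=\lim_{n\to\infty}\frac1n\log\E\,e^{n\langle V,L_n\rangle}
\end{equation}
exists uniformly in $\phi\in X$ and does not depend on $\phi$, and
\begin{equation}\label{1.3}
\II_\nu(\mu)=\sup_{V\in C_b(Z)}\bigl(\langle V,\mu\rangle-Q_\nu(V)\bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{c1.3}
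Assume {\rm(A)--(C)}, and let $F:\NN\times X\times\Omega^2\to\R$ be a
continuous function such that
\begin{equation}\label{1.4}
\sup_{\nu,\phi}\E\exp\bigl(\lambda|F(\nu,\phi,\omega_0,\omega_1)|\bigr)<\infty
\quad\text{for every }\lambda>0 .
\end{equation}
Then $\frac1n\sum_{j=1}^nF(\nu,\phi_j,\omega_j,\omega_{j+1})$ satisfies the
stable LDP in $\R$ with convex rate functions.
\end{corollary}

\subsection{Scheme of the proof of Theorem~\ref{t1.2}}
Condition (B) gives exponential tightness (Section~\ref{s3.1}). For a fixed
$\nu$, we define $\II_\nu$ through the probabilities of small balls,
maximised over the initial point, so that the upper bound at fixed $\nu$ is
automatic. Two properties remain to be proved.
\begin{description}
\item[Property 1: Gluing.] Along any sequence $\nu_n\to\nu$ and from any
initial points, a neighbourhood of $\frac12(\mu_1+\mu_2)$ is reached at an
exponential cost of at most $\frac12(\II_\nu(\mu_1)+\II_\nu(\mu_2))$.
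\item[Property 2: Semicontinuity of the pressure.] Along any sequence
$\nu_n\to\nu$, the upper limit in \eqref{1.2} is at most $Q_\nu(V)$ for
bounded Lipschitz $V$.
\end{description}
The first yields the lower bound and the convexity of $\II_\nu$, and hence
\eqref{1.3}. Together with \eqref{1.3}, the second yields the upper bound in
the joint limit. They are proved in Sections~\ref{s3.2} and~\ref{s3.3}.

\section{Applications}\label{s2}

\subsection{Potential Burgers equation}\label{s2.1}
Let $d\ge1$, and let $\xi$ be given on $\T^d$ by \eqref{0.2}, where now
$\KK\subset\Z^d\setminus\{0\}$ contains at most one vector from each pair
$\pm k$. Then $\xi$ is a Wiener process in $C^4(\T^d)$. We call $\KK$
{\it saturating\/} if $\Z^d$ is the only symmetric set that contains $\KK$
and contains $k+m$ whenever it contains $k$ and $m$ with $k\cdot m\ne0$.

For $d=1$ this means that the greatest common divisor of $\KK$ is $1$. In
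any dimension, a set containing $e_1,\dots,e_d$ and $e_1+\dots+e_d$ is
saturating. Indeed, one first obtains all multiples of each $e_i$, and then
changes the coordinates of $e_1+\dots+e_d$ one at a time.

The velocity field is $u=\nabla\phi$, where
\begin{equation}\label{2.1}
\p_t\phi+\tfrac12|\nabla\phi|^2=\nu\Delta\phi+\p_t\xi,
\qquad\phi(0)\in C(\T^d).
\end{equation}
This equation is understood pathwise: $\psi=\phi-\xi$ is the viscosity
solution of
\begin{equation}\label{2.2}
\p_t\psi+\tfrac12|\nabla\psi+\nabla\xi|^2=\nu\Delta\psi+\nu\Delta\xi .
\end{equation}
We use the following standard facts; see \cite[Sections~6 and~8]{CIL92}
and \cite{DS05}. For every $\nu\in[0,1]$ and every $\xi\in C(\R_+,C^4)$ with
$\xi(0)=0$, there is a unique continuous solution. It obeys the comparison
principle and can be restarted at any time $s$ with the path
$\xi(s+\cdot)-\xi(s)$. It depends continuously on $(\nu,\phi(0),\xi)$,
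uniformly on bounded time intervals. For $d=1$, the function $u$ is the
solution of \eqref{0.1}.

Let $\NN=[0,1]$, and let $X=C(\T^d)/\R$ with the norm
$|\phi|=\max\phi-\min\phi$. Let $\Omega$ be the Banach space of paths in
$C([0,1],C^4)$ that vanish at $t=0$. With
$\omega_j=\xi(j+\cdot)-\xi(j)$, the sequence $\phi_j=\phi(j)$ satisfies
\eqref{1.1} for a continuous map $S$.

Denote by $M(\phi)\in[0,+\infty]$ the least $R$ such that
$D^2\phi\le R\cdot\mathrm{Id}$ in the sense of distributions. Then
\begin{gather}
|\phi|+\|\nabla\phi\|_{L^\infty}+\|\Delta\phi\|_{\rm var}\le CM(\phi),
\label{2.3}\\
\|\nabla\phi-\nabla\phi'\|^2\le C\bigl(M(\phi)+M(\phi')\bigr)|\phi-\phi'| ,
\label{2.4}
\end{gather}
where $\|\cdot\|_{\rm var}$ is the total variation of a measure. By
mollification, it is enough to check this for smooth functions. The
derivative $\p_i\phi$ vanishes somewhere on each circle in the direction
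$e_i$, and $\p_i^2\phi\le M(\phi)$, whence $|\p_i\phi|\le2\pi M(\phi)$. The
function $\Delta\phi$ has zero mean and is at most $dM(\phi)$. This proves
\eqref{2.3}, and \eqref{2.4} follows by integration by parts. In
particular, the sets $\{M\le R\}$ are compact in $X$.

\begin{proposition}\label{p2.1}
If $\KK$ is saturating, then Conditions {\rm(A)--(C)} are satisfied.
\end{proposition}

\begin{proof}
Condition (A) is the comparison principle, and (B) follows from
Lemma~\ref{l4.1}. To prove (C), fix $\CC$ and $\delta$. By
Lemma~\ref{l4.3}, for any $\nu\in[0,1]$ and $\hat\phi\in\CC$ there is a path
$h$ in the support of the law of $\omega_0$ such that
$|S(\nu,0,h)-\hat\phi|<\delta/2$. Hence the function
$$
(\nu,\hat\phi)\mapsto\IP\{|S(\nu,0,\omega_0)-\hat\phi|<\delta/2\}
$$
is positive. By Fatou's lemma it is lower semicontinuous, so it has a
positive minimum on $[0,1]\times\CC$.

Next, by Lemma~\ref{l4.1} and \eqref{2.3}, we can choose $\ell$ large and
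$\kappa>0$ small so that $|\phi_{\ell-1}|\le\delta/2$ for all $\nu$ and all
initial data on the event $\{\sup_{t\le\ell-1}\|\xi(t)\|_{C^4}\le\kappa\}$.
This event has positive probability and is independent of
$\omega_{\ell-1}$. Applying (A) to the last step, we obtain (C).
\end{proof}

Let $H=L^2(\T^d,\R^d)$, and give $\boldsymbol H=C(\R_+,H)$ the topology of
locally uniform convergence. A pair $(\nu,z)\in\NN\times Z$ specifies a
viscosity, an initial potential and a path of the noise, and therefore a
velocity field. By Lemma~\ref{l4.1} and \eqref{2.4},
\begin{equation}\label{2.5}
\text{the map }(\nu,z)\mapsto u(1+\cdot)\in\boldsymbol H
\text{ is continuous.}
\end{equation}

\begin{theorem}\label{t2.2}
Let $d\ge1$ and let $\KK$ be saturating. Then each of the following
families satisfies the stable LDP, over $\nu\in[0,1]$, with convex rate
functions:
\begin{itemize}
\item[\bf(i)] the occupation measures
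$\zeta_T=\frac1T\int_1^{T+1}\delta_{u(t+\cdot)}\dd t$ in
$\PP(\boldsymbol H)$;
\item[\bf(ii)] the averages $\frac1T\int_1^{T+1}f(u(t))\dd t$, where
$f:H\to\R$ is continuous and $|f(u)|\le C(1+\|u\|^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $\Pi(\nu,z)=\int_1^2\delta_{u(t+\cdot)}\dd t$. By \eqref{2.5}, the
map $(\nu,\mu)\mapsto\int\Pi(\nu,z)\,\mu(\mathrm dz)$ is continuous. It is
also affine in $\mu$. If $\nu_k\to\nu$ and $n_k\to\infty$, then by
Theorem~\ref{t1.2} the pairs $(\nu_k,L_{n_k})$ satisfy the LDP, with a rate
function equal to $\II_\nu$ on $\{\nu\}\times\PP(Z)$ and infinite
elsewhere. The contraction principle gives the stable LDP, with convex rate
functions, for $\frac1n\int_2^{n+2}\delta_{u(t+\cdot)}\dd t$. For
$n=\lfloor T\rfloor$, this measure is within $C/T$ of $\zeta_T$ in total
variation. Exponentially equivalent families obey the same LDP
\cite[Theorem~4.2.13]{DZ98}, so (i) follows.

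(ii) The function $F=\int_1^2f(u(t))\dd t$ is continuous by \eqref{2.5},
and satisfies \eqref{1.4} by Lemma~\ref{l4.2}. Corollary~\ref{c1.3} gives
the stable LDP for $\frac1n\int_2^{n+2}f(u)\dd t$. With
$n=\lfloor T\rfloor$, the integrals over $[2,n+2]$ and $[1,T+1]$ differ by
at most the integral of $|f(u)|$ over $[1,2]\cup[n+1,n+2]$. By
Lemma~\ref{l4.2} and the Markov property, each exponential moment of this
difference is bounded uniformly in $n$, $\nu$ and $\phi$. Since $n/T\to1$,
the result follows again by exponential equivalence.
\end{proof}

Part (ii) includes the kinetic energy. The spatial mean of $\phi$ decreases
at the rate $\frac12\|u\|^2$, and $|\phi(t)|$ has uniformly bounded
exponential moments for $t\ge1$. Hence the stable LDP also holds for
$(\phi(T+1,x)-\phi(1,x))/T$. This is the free energy per unit length of the
associated directed polymer on a cylinder, down to zero temperature.

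\subsection{Energy dissipation}\label{s2.2}
From now until the end of Section~\ref{s2}, we take $d=1$ and assume that
$\KK$ is saturating. We write $M(t)=M(\phi(t))$.

Fix $0<s<t$, and set $w(r)=\eta(t)-\eta(r)$ for $s\le r\le t$. The function
$v=u+w$ satisfies $\p_rv+\frac12\p_x(u^2)=\nu\p_x^2u$. For $\nu>0$,
multiplication by $v$ and integration give
\begin{equation}\label{2.6}
D[s,t]=\tfrac12\|u(s)+w(s)\|^2-\tfrac12\|u(t)\|^2
+\int_s^t\bigl(\tfrac12u\,\p_xw+\nu\,\p_x^2w,\,u\bigr)\dd r .
\end{equation}
By Lemma~\ref{l4.1} and \eqref{2.4}, the right-hand side is continuous in
$(\nu,z)\in[0,1]\times Z$. Thus the viscous dissipation converges as
$\nu\to0$. Its limit is $D[s,t]$ for $\nu=0$; it is given by \eqref{2.6},
and it is non-negative and additive in the time interval.

Sum \eqref{2.6} over a partition of $[1,T+1]$ whose mesh tends to zero. The
last term disappears in the limit, because $\xi$ is continuous in time and
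$u$ is bounded. We obtain, for all $\nu\in[0,1]$,
\begin{equation}\label{2.7}
T\e_T=\bar\e\,T+\int_1^{T+1}(u,\mathrm d\eta)
+\tfrac12\|u(1)\|^2-\tfrac12\|u(T+1)\|^2 .
\end{equation}

\begin{proof}[Proof of \eqref{0.3} and of assertions {\rm(a)} and {\rm(b)}]
{\it Step 1: Exponential moments.} Every continuous local martingale $N$
starting from zero satisfies
\begin{equation}\label{2.8}
\E\,e^{\lambda N}\le\bigl(\E\,e^{2\lambda^2\langle N\rangle}\bigr)^{1/2},
\end{equation}
by the Cauchy--Schwarz inequality and the exponential supermartingale. The
stochastic integral in \eqref{2.7} has quadratic variation at most
$C\int_1^{T+1}M^2\dd t$. Lemma~\ref{l4.2} and H\"older's inequality
therefore give
\begin{equation}\label{2.9}
\E\,e^{\lambda T(\e_T-\bar\e)}\le C_\lambda\,e^{C(\lambda^2+\lambda^4)T},
\qquad\lambda\in\R,\quad T\ge1,
\end{equation}
uniformly in $\nu$ and the initial data.

\smallskip
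{\it Step 2: The LDP.} The function $F=D[1,2]$ is continuous, and it
satisfies \eqref{1.4} by \eqref{2.9} with $T=1$. Arguing as in the proof of
Theorem~\ref{t2.2}(ii), we obtain the stable LDP for $\e_T$ with convex
rate functions $J_\nu$. This is \eqref{0.3}. Since $\e_T\ge0$, we have
$J_\nu=+\infty$ on $(-\infty,0)$.

By \eqref{2.9}, Varadhan's lemma \cite[Theorem~4.3.1]{DZ98} applies. For
$T_k\to\infty$ and $\nu_k\to\nu$, it gives
\begin{equation}\label{2.10}
\frac1{T_k}\log\E\,e^{\lambda T_k\e_{T_k}}\to
\Lambda_\nu(\lambda):=\sup_y\bigl(\lambda y-J_\nu(y)\bigr).
\end{equation}
As $J_\nu$ is convex and lower semicontinuous, it is the Legendre transform
of $\Lambda_\nu$. By \eqref{2.9},
$\Lambda_\nu(\lambda)\le\bar\e\lambda+C(\lambda^2+\lambda^4)$, whence
$$
J_\nu(y)\ge c\min\bigl\{|y-\bar\e|^2,\ |y-\bar\e|^{4/3}\bigr\}.
$$
This proves the lower bound in (b). A rate function with compact level sets
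has a zero, so $\bar\e$ is the unique zero of $J_\nu$. By convexity,
$J_\nu$ is non-increasing to the left of $\bar\e$ and non-decreasing to the
right.

\smallskip
{\it Step 3: Weak dissipation.} In this step and the next, $u(0)=0$ and $T$
is an integer. Fix $\kappa\in(0,1]$, and let
$p_\kappa=\IP\{\|\omega_0\|_\Omega\le\kappa\}>0$. With probability
$p_\kappa^{T+1}$, we have $\|\omega_j\|_\Omega\le\kappa$ for all
$0\le j\le T$. On this event, Lemma~\ref{l4.1} gives $M(t)\le C$ on
$[1,T+1]$, and \eqref{2.6} gives
$$
D[j,j+1]\le\tfrac12\|u(j)\|^2-\tfrac12\|u(j+1)\|^2+C\kappa,
\qquad1\le j\le T .
$$
Thus $\e_T\le C\kappa+C/T$. The upper bound in \eqref{0.3} and the
monotonicity of $J_\nu$ now show that $J_\nu(y)\le\log p_\kappa^{-1}$ for
$2C\kappa\le y\le\bar\e$.

\smallskip
{\it Step 4: Strong dissipation.} Take $k\in\KK$ and $g(x)=\cos kx$. For a
small $\gamma\in(0,1)$, put $h(r)=\min\{r/\gamma,1\}\,g$. Given an integer
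$U\ge1$, let $t_j=j/U$, and choose the sign $\sigma_j=\pm1$ so that
$\sigma_j(u(t_j),g')\ge0$. Consider the events
$$
G_j=\Bigl\{\sup_{0\le r\le1}
\bigl\|\xi(t_j+r/U)-\xi(t_j)-\sigma_jUh(r)\bigr\|_{C^4}\le\gamma U\Bigr\}.
$$
By Brownian scaling, the conditional probability of $G_j$, given the past up
to time $t_j$, equals
$$
\IP\bigl\{\|\omega_0-U^{3/2}h\|_\Omega\le\gamma U^{3/2}\bigr\}
\ge e^{-U^3|h|_*^2/2}\,\IP\{\|\omega_0\|_\Omega\le\gamma\}
\ge e^{-C_\gamma U^3}.
$$
Here $|h|_*$ is the Cameron--Martin norm, and we applied the
Cameron--Martin formula and Jensen's inequality on a centred ball.

Suppose that $G_j$ occurs for all $j<U(T+1)$. Lemma~\ref{l4.1}, used on
intervals of length $1/U$, gives $M(t)\le CU$ on $[1,T+1]$, where $C$ does
not depend on $\gamma$. On an interval $[t_j,t_{j+1}]\subset[1,T+1]$, the
function $w$ in \eqref{2.6} satisfies
$$
\|w(t_j)-\sigma_jUg'\|\le C\gamma U,\qquad
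\int_{t_j}^{t_{j+1}}\|w\|_{C^2}\dd r\le C\gamma .
$$
By the choice of $\sigma_j$, it follows that
$$
D[t_j,t_{j+1}]\ge\tfrac12\|u(t_j)\|^2-\tfrac12\|u(t_{j+1})\|^2
+\bigl(\tfrac12\|g'\|^2-C\gamma\bigr)U^2 .
$$
Fix $\gamma$ so small that the last bracket is positive, and sum over the
$UT$ intervals. We find that $\e_T\ge cU^3-CU^2/T$ with probability at
least $e^{-CU^4(T+1)}$. As in Step~3, we conclude that $J_\nu(y)\le CU^4$
for $\bar\e\le y\le cU^3/2$. This proves the upper bound in (b).

\smallskip
{\it Step 5: Inviscid limit.} Let $\nu_k\to0$. Choose $T_k\to\infty$ so fast
that the left-hand side of \eqref{2.10} is within $1/k$ of
$\Lambda_{\nu_k}(\lambda)$. We see that $\Lambda_{\nu_k}\to\Lambda_0$
pointwise, and hence locally uniformly by convexity.

Let $0<a<b$. By Steps 3 and 4, the functions $J_\nu$ are bounded on
$[a/2,2b]$ by a number $C_1$ independent of $\nu$. Therefore
$\lambda y-\Lambda_\nu(\lambda)\le C_1-|\lambda|a/2$ for $y\in[a,b]$. So the
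supremum in the Legendre transform can be restricted to
$|\lambda|\le2C_1/a$, and $J_{\nu_k}\to J_0$ uniformly on $[a,b]$.
\end{proof}

\subsection{Kolmogorov's $4/5$ law}
Assertion (c) follows from the next estimate and Chebyshev's inequality,
since $\lambda$ is arbitrary.

\begin{proposition}
For any $\lambda>0$ there is $C_\lambda>0$ such that, for $T\ge1$,
$0<l\le1$, $0\le\nu\le l$, and all initial data,
$$
\E\exp\bigl(\lambda T|\e_T(l)-\e_T|\bigr)
\le C_\lambda\exp\bigl(C_\lambda(l^2+\nu/l)\,T\bigr).
$$
\end{proposition}

\begin{proof}
We use the K\'arm\'an--Howarth identity. Let
$A_lu(x)=\frac1{2l}\int_{-l}^lu(x+y)\dd y$. This operator is self-adjoint,
and
$$
\bigl(\p_xA_lu,\tfrac12u^2\bigr)
=\frac1{12\,l}\int_\T\bigl(u(x+l)-u(x)\bigr)^3\dd x .
$$
Apply It\^o's formula to $\frac12(u,A_lu)$ for $\nu>0$; the resulting
identity extends to $\nu=0$ by \eqref{2.5}. Subtracting \eqref{2.7}, we get
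$$
T\bigl(\e_T(l)-\e_T\bigr)=(\bar\e_l-\bar\e)T
+\int_1^{T+1}\bigl((A_l-1)u,\mathrm d\eta\bigr)
+\nu\int_1^{T+1}(\p_x^2A_lu,u)\dd t+R ,
$$
where $\bar\e_l=\frac12\sum b_k^2k^2\frac{\sin kl}{kl}$ and
$|R|\le C(M(1)^2+M(T+1)^2)$.

We have $|\bar\e_l-\bar\e|\le Cl^2$, and the stochastic integral has
quadratic variation at most $Cl^4\int M^2\dd t$. Furthermore,
$\p_x^2A_lu=(\p_xu(\cdot+l)-\p_xu(\cdot-l))/2l$, so \eqref{2.3} gives
$|(\p_x^2A_lu,u)|\le CM^2/l$. It remains to apply H\"older's inequality,
\eqref{2.8} with both signs of $\lambda$, and Lemma~\ref{l4.2}.
\end{proof}

\section{Proof of Theorem~\ref{t1.2}}\label{s3}

By passing to subsequences, it suffices to consider sequences
$(n,\nu_n,\phi^n)$ indexed by the time $n$ itself. We give $Z$ the metric
$$
d_Z(z,z')=\tfrac12\bigl(1\wedge d_X(\phi,\phi')\bigr)
+\sum_{i\ge0}2^{-i-2}\bigl(1\wedge d_\Omega(\omega_i,\omega_i')\bigr)\le1 .
$$
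The distance
$\rho(\mu,\mu')=\sup\{\langle V,\mu-\mu'\rangle:\Lip V\le1\}$ metrises
$\PP(Z)$. It is jointly convex and bounded by $1$.

Let $\vartheta$ denote the shift of sequences. Comparing the sums that
define the occupation measures, we have
\begin{equation}\label{3.1}
\rho\bigl(L_n(\nu,\phi,\bom),L_n(\nu,\phi_j,\vartheta^j\bom)\bigr)\le j/n .
\end{equation}
If $\omega_j=\omega_j'$ for $j<n$, then
$d_Z(z_j,z_j')\le d_X(\phi_j,\phi_j')+2^{j-n-1}$ for $j\le n$, whence
\begin{equation}\label{3.2}
\rho\bigl(L_n(\nu,\phi,\bom),L_n(\nu',\phi',\bom')\bigr)
\le\max_{1\le j\le n}d_X(\phi_j,\phi_j')+1/n .
\end{equation}
Let $\hat L_n$ be obtained from $L_n$ by replacing every $\omega_j$ with
$j\ge n$ by a fixed point of $\Omega$. It is a continuous function of
$(\nu,\phi,\omega_0,\dots,\omega_{n-1})$, and $\rho(L_n,\hat L_n)\le1/n$.

\subsection{Exponential tightness}\label{s3.1}

\begin{lemma}\label{l3.1}
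For any $a>0$ there is a compact set $\mathcal F\subset\PP(Z)$ such that
$\IP\{L_n\notin\mathcal F\}\le e^{-an}$ for all $n$, $\nu$ and $\phi$.
\end{lemma}

\begin{proof}
Choose compact sets $B_m\subset\Omega$ with
$\IP\{\omega_0\notin B_m\}\le e^{-m^2}$, and let $\CC_m$ be the closure of
$S(\NN\times X\times B_m)$. For $i\ge-1$, let $N_{i,m}$ be the number of
$j\in\{1,\dots,n\}$ such that $\omega_{j+i}\notin B_m$. A union bound over
subsets of $\{1,\dots,n\}$ gives $\IP\{N_{i,m}>n/m\}\le2^ne^{-mn}$.

Fix $m_0\ge1$. Outside an event of probability at most
$3\cdot2^ne^{-m_0n}$, we have $N_{i,m}\le n/m$ for all $i\ge-1$ and
$m\ge m_0+i+1$. In this case the $X$-marginal of $L_n$ gives mass at least
$1-1/m$ to $\CC_m$ for $m\ge m_0$. The marginal corresponding to $\omega_i$
does the same for $B_m$ when $m\ge m_0+i+1$. The measures with these
properties form a tight family. We take its closure for $\mathcal F$ and
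choose $m_0$ large.
\end{proof}

\subsection{Gluing and the lower bound}\label{s3.2}
For $\nu\in\NN$ and $\mu\in\PP(Z)$, define
\begin{equation}\label{3.3}
\II_\nu(\mu)=-\inf_{r>0}\ \limsup_{n\to\infty}\frac1n\log\sup_{\phi\in X}
\IP\bigl\{\rho(L_n(\nu,\phi,\bom),\mu)<r\bigr\}.
\end{equation}
This function is non-negative and lower semicontinuous in $\mu$.

\begin{proposition}\label{p3.2}
Let $\nu_n\to\nu$, $\phi^n\in X$, and $\mu=\frac12(\mu_1+\mu_2)$ with
$\mu_1,\mu_2\in\PP(Z)$. Then, for any $r\in(0,1)$,
$$
\liminf_{n\to\infty}\frac1n\log
\IP\bigl\{\rho(L_n(\nu_n,\phi^n,\bom),\mu)<8r\bigr\}
\ge-\tfrac12\bigl(\II_\nu(\mu_1)+\II_\nu(\mu_2)\bigr).
$$
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Fix numbers
$c_i>\II_\nu(\mu_i)$, $i=1,2$.

\smallskip
{\it Step 1: Reduction to a compact set.} Choose a compact set
$B\subset\Omega$ such that $q=\IP\{\omega_0\notin B\}$ satisfies
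$q^r<e^{-c_i}$ for $i=1,2$. Let $\CC$ be the closure of
$S(\NN\times X\times B)$, and let $\tau$ be the first $j\ge1$ with
$\omega_{j-1}\in B$. Then $\phi_\tau\in\CC$ and
$\IP\{\tau>rm\}=q^{\lfloor rm\rfloor}$. By \eqref{3.1} and the strong Markov
property, at the parameter value $\nu$ we have
$$
\sup_{\phi\in X}\IP\{\rho(L_m,\mu_i)<r\}
\le q^{\lfloor rm\rfloor}+\sup_{\phi\in\CC}\IP\{\rho(L_m,\mu_i)<2r\}.
$$
In view of \eqref{3.3}, there are arbitrarily large integers $m_i$ and
points $\hat\phi_i\in\CC$ such that
$$
\IP\bigl\{\rho(\hat L_{m_i}(\nu,\hat\phi_i,\bom),\mu_i)<3r\bigr\}
>e^{-c_im_i}.
$$
This event depends only on the first $m_i$ terms of $\bom$. By inner
regularity, it contains a compact set $W_i\subset\Omega^{m_i}$ of
probability at least $e^{-c_im_i}$.

Let $\ell$ and $p$ be given by (C) for the set $\CC$ and $\delta=r$. They do
not depend on $m_1$ and $m_2$, so we may require that $m_i\ge\ell/r$.

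\smallskip
{\it Step 2: Reproducing one block.} Since $S$ is continuous and $W_i$ is
compact, $\nu$ has a neighbourhood $\mathcal O$ with the following
property. For $\nu'\in\mathcal O$ and any word in $W_i$, the trajectories
issued from $\hat\phi_i$ with parameters $\nu$ and $\nu'$ stay within
distance $r$ up to time $m_i$. By (A), moving the initial point by less than
$r$ adds at most $r$ to this distance. Using \eqref{3.2}, we obtain
\begin{equation}\label{3.4}
\rho\bigl(L_{m_i}(\nu',\phi,\bom),\mu_i\bigr)<6r
\end{equation}
whenever $\nu'\in\mathcal O$, $d_X(\phi,\hat\phi_i)<r$, and
$(\omega_0,\dots,\omega_{m_i-1})\in W_i$. The later terms of $\bom$ are
arbitrary here.

\smallskip
{\it Step 3: Concatenation.} A {\it block of type $i$\/} consists of
$\ell+m_i$ consecutive steps. We call it successful if the trajectory is at
distance less than $r$ from $\hat\phi_i$ after the first $\ell$ steps, and
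the next $m_i$ values of the noise form a word in $W_i$. Given the past,
this has probability at least $p\,e^{-c_im_i}$.

A {\it cycle\/} consists of $m_2$ blocks of type~1 followed by $m_1$ blocks
of type~2. Its length is $N=2m_1m_2+\ell(m_1+m_2)$. Suppose that
$\nu_n\in\mathcal O$ and that all blocks in the first $\lfloor n/N\rfloor$
cycles are successful. The segments governed by $W_1$ and by $W_2$ have the
same total length. By \eqref{3.4} and convexity, their joint occupation
measure is within $6r$ of $\mu$. The other steps make up a fraction at most
$r+N/n$ of the total. Hence $\rho(L_n,\mu)<8r$ for large $n$.

The probability of this event is at least
$\bigl(p^{m_1+m_2}e^{-(c_1+c_2)m_1m_2}\bigr)^{n/N}$. Since $N\ge2m_1m_2$,
the lower limit in the proposition is at least
$$
-\frac{c_1+c_2}2-\frac12\Bigl(\frac1{m_1}+\frac1{m_2}\Bigr)\log\frac1p .
$$
Letting $m_1,m_2\to\infty$ and then $c_i\to\II_\nu(\mu_i)$, we obtain the
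result.
\end{proof}

With $\mu_1=\mu_2$, the proposition gives the lower bound of the stable
LDP. With $\nu_n=\nu$, it shows that $\II_\nu$ is midpoint convex; being
lower semicontinuous, it is convex. The lower bound and exponential
tightness imply that $\II_\nu$ has compact level sets
\cite[Lemma~1.2.18]{DZ98}.

\subsection{Pressure function}\label{s3.3}
First let $\nu_n=\nu$ for all $n$. Covering a compact set by finitely many
small balls and using \eqref{3.3}, we get the upper bound for compact sets.
Lemma~\ref{l3.1} extends it to closed sets. Thus the LDP holds at fixed
$\nu$ for any sequence of initial points. By Varadhan's lemma, the limit
\eqref{1.2} exists uniformly in $\phi$, and
$$
Q_\nu(V)=\sup_{\mu\in\PP(Z)}\bigl(\langle V,\mu\rangle-\II_\nu(\mu)\bigr),
\qquad V\in C_b(Z).
$$
Put the space of finite signed measures in duality with the bounded
Lipschitz functions. The resulting topology induces the weak topology on
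$\PP(Z)$. Extended by $+\infty$ outside $\PP(Z)$, the function $\II_\nu$ is
convex and has compact level sets. The Fenchel--Moreau theorem
\cite[Lemma~4.5.8]{DZ98} therefore proves \eqref{1.3}, and shows that the
supremum there can be restricted to bounded Lipschitz $V$.

\begin{proposition}\label{p3.3}
If $V$ is bounded and Lipschitz, $\nu_n\to\nu$, and $\phi^n\in X$, then
$$
\limsup_{n\to\infty}\frac1n\log
\E\exp\bigl(n\langle V,L_n(\nu_n,\phi^n,\bom)\rangle\bigr)\le Q_\nu(V).
$$
\end{proposition}

\begin{proof}
Fix $m\ge1$, and set
$$
P_m(\nu',\phi)=\E\exp\bigl(m\langle V,\hat L_m(\nu',\phi,\bom)\rangle\bigr),
\qquad\bar P_m(\nu')=\sup_{\phi\in X}P_m(\nu',\phi).
$$
The function $P_m$ is continuous. Split $\{1,\dots,n\}$ into blocks of
length $m$ and a remainder. Replacing $L_m$ by $\hat L_m$ in a block changes
the exponent by at most $\Lip V$. By the Markov property, the upper limit in
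the proposition is at most
\begin{equation}\label{3.5}
\frac1m\Bigl(\Lip V+\log\limsup_{n\to\infty}\bar P_m(\nu_n)\Bigr).
\end{equation}

Let $B\subset\Omega$ be compact, and let $\CC$ be the closure of
$S(\NN\times X\times B)$. By \eqref{3.1}, the measures
$\hat L_m(\nu',\phi,\bom)$ and $\hat L_m(\nu',\phi_1,\vartheta\bom)$ are
within $3/m$ of each other. Conditioning on $\omega_0$, we get
$$
\bar P_m(\nu')\le e^{3\Lip V}\sup_{\phi\in\CC}P_m(\nu',\phi)
+e^{m\|V\|_\infty}\,\IP\{\omega_0\notin B\}.
$$
The supremum over the compact set $\CC$ is continuous in $\nu'$, and the
last term can be made arbitrarily small by enlarging $B$. Hence
$\limsup_n\bar P_m(\nu_n)\le e^{3\Lip V}\bar P_m(\nu)$. So \eqref{3.5} is at
most $m^{-1}(4\Lip V+\log\bar P_m(\nu))$, which tends to $Q_\nu(V)$ as
$m\to\infty$.
\end{proof}

\subsection{Completion of the proof}
It remains to prove the upper bound when $\nu_n\to\nu$. Let
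$\mathcal F\subset\PP(Z)$ be compact, and let $a<\inf_{\mathcal F}\II_\nu$.
By \eqref{1.3}, the set $\mathcal F$ is covered by finitely many open sets
of the form $\{\mu:\langle V,\mu\rangle-Q_\nu(V)>a\}$ with $V$ bounded and
Lipschitz. By Chebyshev's inequality and Proposition~\ref{p3.3}, the measure
$L_n$ belongs to each of them with probability at most $e^{-an+o(n)}$. This
is the upper bound for compact sets, and Lemma~\ref{l3.1} extends it to
closed sets. Theorem~\ref{t1.2} is proved.

\begin{proof}[Proof of Corollary~\ref{c1.3}]
We regard $F$ as a function on $\NN\times Z$. Let $F^R$ be its truncation at
the levels $\pm R$, and let $G_R=|F-F^R|$. For any $\lambda>0$,
condition~\eqref{1.4} gives
$$
s(\lambda,R):=\sup_{\nu,\phi}\E\,e^{2\lambda G_R(\nu,z_0)}
\le1+e^{-2\lambda R}\sup_{\nu,\phi}\E\,e^{2\lambda|F(\nu,z_0)|}\to1
\quad\text{as }R\to\infty .
$$
Separate the even and odd times by the Cauchy--Schwarz inequality, and apply
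the Markov property to each factor. This gives
\begin{equation}\label{3.6}
\E\exp\Bigl(\lambda\sum_{j=1}^nG_R(\nu,z_j)\Bigr)\le s(\lambda,R)^n .
\end{equation}
Since $\lambda$ is arbitrary, the averages of $F^R$ are exponentially good
approximations of the averages of $F$, uniformly in $\nu$ and $\phi$.

Next, apply \eqref{1.3} to bounded truncations of $\lambda G_R(\nu,\cdot)$.
By \eqref{3.6} and monotone convergence,
$$
\langle G_R(\nu,\cdot),\mu\rangle
\le\lambda^{-1}\bigl(\II_\nu(\mu)+\log s(\lambda,R)\bigr).
$$
Hence $\langle F^R(\nu,\cdot),\mu\rangle\to\langle F(\nu,\cdot),\mu\rangle$
as $R\to\infty$, uniformly on each level set of $\II_\nu$.

The maps $(\nu',\mu)\mapsto\langle F^R(\nu',\cdot),\mu\rangle$ are
continuous. We have thus checked the hypotheses of the approximate
contraction principle \cite[Theorem~4.2.23]{DZ98} for the pairs
$(\nu_n,L_n)$. It gives the LDP with the rate function
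$$
y\mapsto\inf\bigl\{\II_\nu(\mu):\langle F(\nu,\cdot),\mu\rangle=y\bigr\}.
$$
This function has compact level sets, and it is convex because $\II_\nu$ is.
\end{proof}

\section{Appendix}

\subsection{A priori estimates}
The first lemma is a version of the Oleinik--Kruzhkov inequality;
cf.~\cite{Bor16,BK21}. We give the proof because we need its dependence on
the length of the time interval.

\begin{lemma}\label{l4.1}
There is $C>0$, depending only on $d$, such that every solution of
\eqref{2.1} with $\nu\in[0,1]$ satisfies, for $0\le s<t$,
$$
M(\phi(t))\le C\Bigl(\frac1{t-s}+\kappa+\sqrt\kappa\Bigr),\qquad
\kappa=\sup_{s\le r\le t}\|\xi(r)-\xi(s)\|_{C^4}.
$$
\end{lemma}

\begin{proof}
We may take $s=0$. Since $M$ is lower semicontinuous and solutions depend
continuously on the data, we may also assume that $\nu>0$ and that $\phi(0)$
and $\xi$ are smooth. The solution is then smooth, by the Hopf--Cole
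transformation.

For a unit vector $e$, equation \eqref{2.2} shows that $v=\p_e^2\psi$
satisfies
$$
\p_tv+\nabla\phi\cdot\nabla v-\nu\Delta v
=-|\nabla\p_e\phi|^2-\nabla\phi\cdot\nabla\p_e^2\xi+\nu\Delta\p_e^2\xi .
$$
Let $m\ge0$ be the maximum of $v$ over $x$ and $e$. It is a Lipschitz
function of time. By \eqref{2.3}, $|\nabla\phi|\le C(m+\kappa)$. At a point
of maximum, we also have
$|\nabla\p_e\phi|\ge\p_e^2\phi\ge m-C\kappa$. Therefore
$$
\dot m\le-(m-C\kappa)_+^2+C\kappa(m+\kappa)+C\kappa
\quad\text{almost everywhere on }[0,t].
$$
For a large $C_1$, the right-hand side is at most $-m^2/8$ whenever
$m\ge C_1(\kappa+\sqrt\kappa)$. Hence
$m(t)\le\max\{8/t,\,C_1(\kappa+\sqrt\kappa)\}$. Since
$M(\phi(t))\le m(t)+C\kappa$, the lemma follows.
\end{proof}

\begin{lemma}\label{l4.2}
For any $a>0$, $t\ge1$ and $T\ge1$, we have
$$
\E\,e^{aM(\phi(t))^2}\le C_a,\qquad
\E\exp\Bigl(a\int_1^{T+1}M(\phi(r))^2\dd r\Bigr)\le e^{Ca(1+a)T},
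$$
where $C$ and $C_a$ do not depend on $t$, $T$, $\nu\in[0,1]$, or the
initial data.
\end{lemma}

\begin{proof}
Let $K=\|\omega_0\|_\Omega$. By Fernique's theorem and Jensen's inequality,
there is $\alpha_0>0$ such that $\E\,e^{\alpha K^2}\le2^{\alpha/\alpha_0}$
for $0\le\alpha\le\alpha_0$. Let $\tau^{-1}$ be a positive integer, and for
$j\ge1$ set
$$
\kappa_j=\sup_{(j-1)\tau\le r\le(j+1)\tau}
\|\xi(r)-\xi((j-1)\tau)\|_{C^4}.
$$
Each $\kappa_j$ has the law of $\sqrt{2\tau}\,K$, and the variables whose
indices have the same parity are independent. By Lemma~\ref{l4.1},
$$
M(\phi(r))^2\le C(\tau^{-2}+\kappa_j^2)
\quad\text{for }j\tau\le r\le(j+1)\tau .
$$
Taking $a\tau$ small proves the first inequality.

For the second, $[1,T+1]$ is covered by at most $2T/\tau$ of these
intervals. Separating even and odd $j$ by the Cauchy--Schwarz inequality, we
bound the expectation by
$$
e^{CaT\tau^{-2}}\bigl(\E\,e^{Ca\tau^2K^2}\bigr)^{2T/\tau}.
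$$
Choose $\tau^{-2}$ of order $1+a$, with $Ca\tau^2\le\alpha_0$. The last
expression is then at most $e^{Ca(1+a)T}$.
\end{proof}

\subsection{Approximate controllability}
Let $\EE_k$ be the span of $\cos(k\cdot x)$ and $\sin(k\cdot x)$, and let
$\EE$ be the algebraic sum of the spaces $\EE_k$, $k\in\KK$. A piecewise
linear path in $\EE$ starting from zero belongs to the Cameron--Martin space
of $\omega_0$, and hence to the support of its law.

\begin{lemma}\label{l4.3}
Let $\KK$ be saturating. For any $\nu\in[0,1]$, $\hat\phi\in X$ and
$\delta>0$, there is a piecewise linear path $h:[0,1]\to\EE$ with $h(0)=0$
such that $|S(\nu,0,h)-\hat\phi|<\delta$.
\end{lemma}

\begin{proof}
Fix $\nu$. Let $\mathcal G$ be the set of smooth $g\in X$ with the following
property: for any $\phi(0)\in X$ and $\delta>0$, there are $\tau<\delta$ and
a piecewise linear path $\xi:[0,\tau]\to\EE$ for which
$|\phi(\tau)-\phi(0)-g|<\delta$. By the comparison principle, it suffices to
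check this for smooth $\phi(0)$, and $\mathcal G$ is closed under addition.
The same principle shows that a smooth function satisfying \eqref{2.1} up
to an error bounded by $b$ stays within $bt$ of the true solution in the
supremum norm.

\smallskip
{\it Step 1.} We have $\EE\subset\mathcal G$. Indeed, for $\xi(t)=tg/\tau$,
the function $\phi(0)+tg/\tau$ satisfies \eqref{2.1} on $[0,\tau]$ up to an
error bounded independently of $\tau$.

\smallskip
{\it Step 2.} If $\R g\subset\mathcal G$, then
$-\frac12|\nabla g|^2\in\mathcal G$. To see this, take a large number $U$.
On the interval $[0,U^{-2}]$, the function
$$
\phi(0)+Ug-\tfrac t2\,U^2|\nabla g|^2
$$
satisfies the unforced equation up to an error $O(U)$. We first add $Ug$,
then let the solution evolve freely for the time $U^{-2}$, and then add
$-Ug$. The first and last operations can be performed as quickly and
accurately as we wish. The total effect is to add $-\frac12|\nabla g|^2$
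with an error $O(1/U)$.

\smallskip
{\it Step 3.} Suppose that $\EE_k,\EE_m\subset\mathcal G$ and
$k\cdot m\ne0$. For $a,\alpha\in\R$, put
$$
g_1=a\cos(k\cdot x)+\cos(m\cdot x+\alpha),\qquad
g_2=a\sin(k\cdot x)+\sin(m\cdot x+\alpha).
$$
Modulo constants, we have
$$
-\tfrac12\bigl(|\nabla g_1|^2+|\nabla g_2|^2\bigr)
=-a\,(k\cdot m)\cos\bigl((k-m)\cdot x-\alpha\bigr).
$$
By Step~2, $\EE_{k-m}\subset\mathcal G$. Since $\EE_{-m}=\EE_m$, we also
have $\EE_{k+m}\subset\mathcal G$.

As $\KK$ is saturating, $\mathcal G$ contains all trigonometric polynomials,
and these are dense in $X$. So a neighbourhood of $\hat\phi$ can be reached
from $0$ in some time $\tau<1$. Since $0$ is an unforced solution, we can
precede this control by the zero control on $[0,1-\tau]$.
\end{proof}

\end{document}
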